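\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\rl}{\mathbf{R}^{L}}
\newcommand{\now}{\mathit{now}}
\newcommand{\last}{\mathit{last}}
\newcommand{\enc}{\mathit{enc}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\mr}{\mathsf{r}}
\newcommand{\mf}{\mathsf{f}}

\begin{document}

\title{A Myhill-Nerode Characterization for Deterministic Timed Automata and Active Learning in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{DTA: Myhill-Nerode characterization and polynomial-time learning}
\institute{}
\maketitle

\begin{abstract}
We prove a Myhill-Nerode theorem for deterministic timed automata (DTA) with any number of clocks. Its canonical acceptor has the fewest clocks and the smallest constant among all DTAs for the language, and the fewest states among strict acceptors. We learn this acceptor from membership and equivalence queries, without reset information, in time polynomial in the size of a region automaton. For one clock we define a second canonical automaton, which is at most polynomially larger than any one-clock DTA for the language even when constants are written in binary, and we learn it in polynomial time. Under a standard cryptographic assumption, no such learner exists for two clocks.
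\end{abstract}

\section{Introduction}

The Myhill-Nerode theorem does three things for regular languages. It describes them without reference to a machine. It singles out one smallest deterministic automaton for each of them. It also underlies Angluin's algorithm~\cite{Angluin}, which learns that automaton in polynomial time from membership and equivalence queries. We ask how much of this survives for deterministic timed automata (DTA)~\cite{AD}. The obstacle is that clock resets cannot be observed. Automata for the same language may reset at different positions of a word, and a learner is not told where.

The closest work is that of Doveri, Ganty and Srivathsan~\cite{DGS} on one-clock DTAs ($1$-DTA). They characterize $1$-DTA languages and construct a canonical acceptor that has the smallest constant and, among \emph{strict} acceptors, the fewest states. Their learner is polynomial in the size of this acceptor if the teacher reveals the resets. With an ordinary teacher, their bound on the number of queries is doubly exponential in the length of the counterexamples. Moreover, the acceptor can be exponentially larger than a $1$-DTA with constants in binary.

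For several clocks, Boja\'nczyk and Lasota~\cite{BL} characterize DTA languages using automorphisms of the time line. Their minimal automata belong to a larger class, the timed register automata. Clemente, Lasota and Pi\'orkowski~\cite{CLP} use least supports to decide whether a one-clock nondeterministic automaton can be determinized with a given number of clocks, and they show that its constant need not grow. Waga~\cite{Waga} gives a Nerode-style congruence on sets of timed words, which does not come with a minimal DTA.

With an ordinary teacher, the learners of An et al.~\cite{An} and Xu et al.~\cite{Xu} for one clock, and those of Waga~\cite{Waga} and Teng et al.~\cite{Teng} for several clocks, take exponential time in the worst case. Verwer et al.~\cite{Verwer} identify $1$-DTAs efficiently in the limit from labeled data, which is a different learning model. We know of no earlier polynomial-time learner with an ordinary teacher, even for one clock and unary constants.

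\paragraph{Our contributions.}
All running times below are also polynomial in the alphabet size and in the size of the counterexamples.
\begin{enumerate}
\item We extend the Myhill-Nerode theorem of~\cite{DGS} to all DTAs (Theorem~\ref{thm:mn}). One canonical acceptor minimizes the number of clocks and the constant among all DTAs, and the number of states among strict acceptors.
\item If this acceptor has $n$ states, $k$ clocks and constant $K$, we learn it with an ordinary teacher in time polynomial in $n$, $2^k$ and $K$ (Theorem~\ref{thm:learn}).
\item For one clock we remove the dependence on the magnitude of the constants. A canonical \emph{compact automaton} has size polynomial in the binary size of every $1$-DTA for the language, and we learn it in polynomial time (Theorem~\ref{thm:one}).
\item If there are pseudorandom functions in $\mathsf{NC}^1$, then the factor $2^k$ in item~2 cannot be replaced by a polynomial, and the learning result of item~3 fails for two clocks (Theorem~\ref{thm:hard}).
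\end{enumerate}

Several ingredients are borrowed. Automorphisms and supports come from~\cite{BL,CLP}, and part~(a) of Theorem~\ref{thm:mn} is a variant of the characterization in~\cite{BL}. Strict acceptors come from~\cite{DGS}, and memorable values from register automata~\cite{BLP}. We analyze counterexamples in the manner of Rivest and Schapire~\cite{RS}, and add clocks on demand as one adds registers in~\cite{CHJS}. The lower bounds use repeated inputs~\cite{PW}, the link between pseudorandomness and learning~\cite{Valiant}, the idea of making membership queries useless~\cite{AK}, and the simulation of a counter by two clocks~\cite{HOW}.

\section{Background}

\paragraph{Words and Languages.}
Fix a finite alphabet $\Sigma$. A \emph{word from $\tau$} is a sequence $(a_1,t_1)\cdots(a_m,t_m)$ of letters with real timestamps $\tau\le t_1\le\dots\le t_m$. A \emph{timed word} is a word from $0$. For a timed word $u$, the set $T(u)$ consists of $0$ and the timestamps of $u$, and $\now(u)=\max T(u)$. A \emph{continuation} of $u$ is a word from $\now(u)$. The \emph{residual} $u^{-1}L$ is the set of continuations $v$ with $uv\in L$. A set \emph{separates} two words if it contains exactly one of them.

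\paragraph{Deterministic Timed Automata.}
A DTA has finitely many states, one of them initial and some of them final. Each state $q$ has a finite set $X_q$ of clocks, and the clocks of the initial state start at $0$. A transition from $q$ to $q'$ carries a letter and a \emph{guard}, which is a conjunction of comparisons between a clock of $q$ and a natural number. Each clock of $q'$ is either reset or inherits the value of a clock of $q$, and no clock is inherited twice. Exactly one transition is enabled for each state, letter and valuation. When describing an automaton we omit transitions that no run can take. The \emph{number of clocks} is $\max_q|X_q|$, and the \emph{constant} is the largest number in a guard ($0$ if there is none). A clock with value $y$ at time $\tau$ has \emph{reset time} $\tau-y$.

In an \emph{ordinary} DTA~\cite{AD}, all states have the same clocks and a clock can only inherit its own value. A DTA with $k$ clocks can be made ordinary by recording in the state which clock holds which value. This keeps $k$ and the constant, and multiplies the number of states by at most $k!$. A \emph{$1$-DTA} is an ordinary DTA with one clock.

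\paragraph{Regions and Acceptors.}
Write $y\equiv z$ if $y$ and $z$ are the same integer or lie strictly between the same consecutive integers. Write $y\equiv^K z$ if $y\equiv z$ or both exceed $K$. Two valuations lie in the same \emph{$K$-region} if they are $\equiv^K$-equivalent on each clock and order the fractional parts of the clocks of value at most $K$ in the same way. A DTA with constant $K$ is an \emph{acceptor} if all words leading to a given state do so with valuations in one $K$-region. It is \emph{strict} if no word leaves a clock with a value in $\{1,\dots,K\}$. The strict acceptors of~\cite{DGS} are strict acceptors in this sense.

\paragraph{Automorphisms.}
The \emph{phase} of a real is its class in the circle $\mathbb{R}/\mathbb{Z}$. An \emph{automorphism} is an increasing bijection $\pi$ of $\mathbb{R}$ with $\pi(t+1)=\pi(t)+1$. It acts on phases and on the timestamps of words. It \emph{fixes} a set of reals if it fixes each of them, and it fixes a set of phases if it fixes each real with one of these phases. A language is \emph{invariant} if it is closed under the automorphisms that fix $0$. We use three standard facts~\cite{AD,BL,CLP}.
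\begin{itemize}
\item[(F1)] Automorphisms preserve the sign of $t-s-j$ for reals $s,t$ and integers $j$. A map on a finite set of reals that preserves these signs extends to a piecewise linear automorphism.
\item[(F2)] The language of a DTA is invariant.
\item[(F3)] Consider two configurations of a DTA with constant $K$ that have the same state and the same $K$-region. Some automorphism maps the current time of the first, and the reset times of its clocks of value at most $K$, to those of the second. It maps the words accepted from the first onto the words accepted from the second.
\end{itemize}

\section{Syntactic Clocks}\label{sec:clocks}

We first read off from a language which timestamps an automaton has to store. The test is whether moving part of a continuation slightly can change membership.

Let $P$ be a finite set of phases, let $v$ be a word with a timestamp of phase $\varphi$, and let $0<|\eta|<1$. Suppose that the closed arc from $\varphi$ to $\varphi+\eta$ contains no phase of $P$ or of $v$ other than $\varphi$. Let $v'$ be obtained from $v$ by adding $\eta$ to all timestamps of phase $\varphi$. We call $(v,v')$ a \emph{$P$-nudge at $\varphi$}. By (F1), $v'$ is the image of $v$ under an automorphism that fixes $P\setminus\{\varphi\}$.

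\begin{definition}[Syntactic clocks]
Let $L$ be invariant, let $u$ be a timed word, and let $P_u$ be the set of phases of $T(u)$. A \emph{witness} for $\varphi$ at $u$ is a $P_u$-nudge $(v,v')$ at $\varphi$ consisting of two continuations of $u$ that $u^{-1}L$ separates. If a witness exists, $\varphi$ is \emph{memorable} at $u$. For $\varphi\in P_u$, let $\last_u(\varphi)$ be the largest element of $T(u)$ of phase $\varphi$. Put
\[ \rl(u)=\{\last_u(\varphi)\mid \varphi \text{ is memorable at } u\}. \]
The \emph{span} of the witness is $t-\last_u(\varphi)$, where $t$ is the first timestamp of phase $\varphi$ in $v$. Let $k_L=\sup_u|\rl(u)|$, and let $K_L$ be the supremum of all spans ($0$ if there are no witnesses).
\end{definition}

The definition makes sense because, by invariance, every memorable phase lies in $P_u$. Note that $\now(u)-s\le K_L$ for $s\in\rl(u)$. Again by invariance, a witness remains a witness when $\eta$ is moved towards $0$. This has the following consequence.
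\begin{itemize}
\item[(F4)] If an automorphism maps $\now(u)$ to $\now(u')$ and $u^{-1}L$ onto $u'^{-1}L$, then it maps the memorable phases of $u$ onto those of $u'$.
\end{itemize}

\begin{example}
Let $L=\{(a,t_1)(b,t_2)\mid t_2=2\text{ or }t_2=t_1+1\}$. Then $\rl$ takes the value $\{0,0.3\}$ on $(a,0.3)$, the value $\{1\}$ on $(a,1)$, and the value $\{2.5\}$ on $(a,2.5)$. Here $k_L=K_L=2$.
\end{example}

The next lemma reduces an arbitrary deformation of a word to a single nudge. We use it both in proofs and as a subroutine.

\begin{lemma}\label{lem:locate}
Let $P$ be a finite set of phases containing that of $\tau$. Let $W$ be a set of words from $\tau$ that is closed under the automorphisms fixing $P$. Suppose that $W$ separates two words $v$ and $\pi(v)$ from $\tau$. Then $W$ separates a $P$-nudge at a phase $\varphi\in P$ that $\pi$ does not fix. Each timestamp in the nudge lies between the corresponding timestamps of $v$ and $\pi(v)$, and the nudged ones correspond to timestamps moved by $\pi$. For rational data the nudge can be found in polynomial time, given an oracle for $W$.
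\end{lemma}

The syntactic clocks are both necessary and sufficient, in the following sense.

\begin{lemma}\label{lem:nec}
Let a DTA with constant $K$ recognize $L$. Let $(v,v')$ be a witness for $\varphi$ at $u$, and let $t$ be the first timestamp of phase $\varphi$ in $v$. After reading $u$, the DTA has a clock whose reset time $r$ has phase $\varphi$ and satisfies $t-r\le K$.
\end{lemma}

\begin{lemma}\label{lem:suf}
Let $L$ be invariant with $K=K_L<\infty$. Let $v$ and $\pi(v)$ be continuations of $u$ such that $t-s\equiv^K\pi(t)-s$ for all timestamps $t$ of $v$ and all $s\in\rl(u)$. Then $u^{-1}L$ does not separate $v$ and $\pi(v)$. This applies in particular when $\pi$ fixes $\rl(u)$.
\end{lemma}

\section{Myhill-Nerode Style Characterization}\label{sec:mn}

\paragraph{Syntactic Equivalence.}
For invariant $L$, write $u\approx^L u'$ if some automorphism maps $\now(u)$ to $\now(u')$, $\rl(u)$ onto $\rl(u')$, and $u^{-1}L$ onto $u'^{-1}L$. Let $n_L$ be the number of classes of $\approx^L$.

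\begin{lemma}\label{lem:step}
Let $L$ be invariant with $K=K_L<\infty$.
\begin{enumerate}
\item[(i)] $\rl(u(a,t))\subseteq\{s\in\rl(u)\mid t-s\le K\}\cup\{t\}$.
\item[(ii)] Let $u\approx^Lu'$ via $\sigma$. Let $t\ge\now(u)$ and $t'\ge\now(u')$ satisfy $t-s\equiv^Kt'-\sigma(s)$ for all $s\in\rl(u)$. Then $u(a,t)\approx^Lu'(a,t')$ via an automorphism that agrees with $\sigma$ on $\{s\in\rl(u)\mid t-s\le K\}$.
\end{enumerate}
\end{lemma}

\paragraph{The Canonical Acceptor.}
Suppose that $K_L$ and $n_L$ are finite. The states of $\Aa_L$ are the classes $[u]$ of $\approx^L$. The initial state is $[\epsilon]$, and $[u]$ is final if $u\in L$. The clocks of $[u]$ stand for the elements of $\rl(u)$ in increasing order. For each letter $a$ and each $t\ge\now(u)$ there is a transition from $[u]$ to $[u(a,t)]$. Its guard specifies the $\equiv^{K_L}$-class of $t-s$ for each $s\in\rl(u)$. The clock for $t$, if there is one, is reset, and the other clocks are inherited. By Lemma~\ref{lem:step}, the target and the update depend only on $[u]$, $a$ and the guard.

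\begin{theorem}[Myhill-Nerode style characterization for DTA]\label{thm:mn}
\begin{enumerate}
\item[(a)] A timed language $L$ is DTA recognizable if and only if it is invariant and $K_L$ and $n_L$ are finite.
\item[(b)] In that case $\Aa_L$ is a strict acceptor for $L$ with $k_L$ clocks and constant $K_L$. No DTA for $L$ has fewer clocks or a smaller constant. In every strict acceptor for $L$, words that lead to the same state are $\approx^L$-equivalent. Hence no strict acceptor for $L$ has fewer states than $\Aa_L$.
\item[(c)] If a DTA with $N$ states, $k$ clocks and constant $K$ recognizes $L$, then $n_L\le N\Gamma(K+1)^k$, where $\Gamma$ is the number of $K$-regions on $k$ clocks.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $L$ be invariant with $K_L$ and $n_L$ finite. By induction, $\Aa_L$ reads $u$ into the state $[u]$ with reset times $\rl(u)$. Hence it recognizes $L$, and by (F1) it is an acceptor. It is strict because no element of $\rl(u)$ lies at a positive integer distance from $\now(u)$. It has $k_L$ clocks and constant at most $K_L$.

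Conversely, let a DTA $\Bb$ with $N$ states, $k$ clocks and constant $K$ recognize $L$. Then $L$ is invariant by (F2). By Lemma~\ref{lem:nec}, distinct memorable phases are held by distinct clocks, and every span is at most $K$. So $k_L\le k$ and $K_L\le K$.

Define the \emph{signature} of $u$ to consist of the state and the $K$-region that $\Bb$ reaches on $u$, together with one integer for each clock of value at most $K$. If the reset time $r$ of this clock has phase $\varphi$, the integer is $\last_u(\varphi)-r\in\{0,\dots,K\}$. Let $u$ and $u'$ have the same signature, and let $\pi$ be given by (F3). By (F4), $\pi$ matches their memorable phases. By Lemma~\ref{lem:nec}, each of these is the phase of the reset time of a clock of value at most $K$. Since the integers agree, $\pi$ maps $\rl(u)$ onto $\rl(u')$. Thus $u\approx^Lu'$, which proves (c) and completes (a).

If $\Bb$ is a strict acceptor, the state determines the region, and all the integers are $0$. Indeed, a later timestamp of the same phase would have left the clock with a value in $\{1,\dots,K\}$. So the state determines the signature, which completes (b). \qed
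\end{proof}

If $k_L\le1$, give each clockless state of $\Aa_L$ a clock that is reset on entry. This yields a strict acceptor in the sense of~\cite{DGS}. By the minimality statements there and here, it has the same states as the canonical acceptor of~\cite{DGS}.

\section{Learning the Canonical Acceptor}\label{sec:learn}

The learner knows only $\Sigma$. It may ask whether a timed word lies in $L$, and whether a conjectured DTA recognizes $L$. In the second case a negative answer comes with an arbitrary counterexample. Timestamps in queries and counterexamples are rational, and $\ell$ denotes the largest bit length of a counterexample.

\begin{theorem}\label{thm:learn}
There is a learner that outputs $\Aa_L$, for every DTA recognizable $L$, in time polynomial in $n_L$, $2^{k_L}$, $K_L$, $|\Sigma|$ and $\ell$. It asks
\[ O\bigl(n_L2^{k_L}(k_L+1)^2(K_L+1)^2|\Sigma|\bigr) \]
equivalence queries. Its conjectures have at most $k_L$ clocks and constant at most $K_L$.
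\end{theorem}

In the notation of Theorem~\ref{thm:mn}(c), we have $(2K+2)^k\le\Gamma$. Also $k_L!\le\Gamma$, because $k!\le\Gamma$ if $K\ge1$, and $k_L\le1$ if $K=0$. So the time is polynomial in $N\Gamma$, the size of the region automaton of any DTA for $L$, even if conjectures must be ordinary DTAs. For each fixed number of clocks it is polynomial in $N$, $K$, $|\Sigma|$ and $\ell$.

At any moment the learner knows only some of the syntactic clocks of a word. To compare words nevertheless, it squeezes the remaining timestamps into small pockets that its test words never enter. The answers then take only boundedly many forms.

\paragraph{Frames and Views.}
A \emph{marked word} is a pair $(u,S)$ with $S\subseteq\rl(u)$. An element of $T(u)$ is \emph{hidden} if its phase is not a phase of $S\cup\{\now(u)\}$. In the orbit of $(S,\now(u))$ under automorphisms, choose the representative $(S_F,0)$ for which the phases of $S_F\cup\{0\}$ are equally spaced. We call it the \emph{frame} $F$ of $(u,S)$. The midpoints of the arcs between these phases are the \emph{pockets}. Let $P_F$ consist of the phases of $S_F\cup\{0\}$ and the pockets.

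Consider finitely many words from $0$. A \emph{placement} of these words is an automorphism $\sigma$ with $\sigma(S_F)=S$ and $\sigma(0)=\now(u)$ such that $\sigma^{-1}(s)$ lies \emph{just before a pocket} for every hidden $s$. This means that there is a real $b>\sigma^{-1}(s)$ whose phase is a pocket, such that no real in $[\sigma^{-1}(s),b)$ has a phase that lies in $P_F$ or occurs in the given words. The \emph{view} of $(u,S)$ is the frame $F$ together with the set
\[ V(u,S)=\{v\mid u\,\sigma(v)\in L\text{ for a placement $\sigma$ of }v\}. \]

\begin{lemma}\label{lem:view}
Let $V=V(u,S)$ have frame $F$.
\begin{enumerate}
\item[(i)] Placements exist, and $u\sigma(v)\in L$ does not depend on which one is chosen. The set $V$ is closed under the automorphisms fixing $P_F$.
\item[(ii)] The view depends only on the class of $u$ and the positions of the elements of $S$ within $\rl(u)$. So there are at most $M=n_L2^{k_L}$ views.
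\item[(iii)] If $V$ separates words $v$ and $\pi(v)$ from $0$, where $\pi$ fixes $S_F$, then $S\ne\rl(u)$.
\item[(iv)] Suppose that $V$ separates a $P_F$-nudge of words from $0$ at the phase of some $s\in S_F$. If $t$ is the first timestamp of that phase, then $K_L\ge t-s$.
\end{enumerate}
Now let $t\ge0$ have a phase $\psi$ that is not a pocket. Let $\sigma$ be a placement of $(a,t)$, and let $u'=u(a,\sigma(t))$.
\begin{enumerate}
\item[(v)] Let $s$ be the largest element of its phase in $S_F\cup\{t\}$. Let $(v,v')$ be a $(P_F\cup\{\psi\})$-nudge of words from $t$ at that phase. If $V$ separates $(a,t)v$ and $(a,t)v'$, then $\sigma(s)\in\rl(u')$.
\item[(vi)] Let $S'\subseteq S_F\cup\{t\}$ satisfy $\sigma(S')\subseteq\rl(u')$, and let $F'$ be the frame of $(u',\sigma(S'))$. For finitely many given words from $0$, one can compute an automorphism $\rho$ with $\rho(S_{F'})=S'$ and $\rho(0)=t$ such that each of these words $v$ satisfies
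\[ v\in V(u',\sigma(S'))\iff(a,t)\rho(v)\in V. \]
\end{enumerate}
\end{lemma}

\paragraph{Tests and Records.}
The learner keeps an integer $\kappa\le K_L$, initially $0$. An \emph{edge} $e$ of a frame $F$ consists of a letter $a$ and a guard. The guard specifies the $\equiv^\kappa$-class of $t-s$ for each $s\in S_F$, and it must be satisfied by some $t\ge0$. For each edge we fix such a time $t\le\kappa+1$ whose phase is not a pocket, and write $e=(a,t)$. This is possible because a guard that admits only one time is an equality on some clock. For each frame the learner stores three finite collections.
\begin{itemize}
\item \emph{Tests} are words from $0$. The empty word is always a test. The \emph{row} of a view is its frame together with the set of tests that it contains.
\item \emph{Defect records} are pairs $(v,\pi(v))$ as in Lemma~\ref{lem:view}(iii). A view is \emph{defective} if it separates a defect record.
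\item \emph{Clock records} are pairs $((a,t)v,(a,t)v')$ as in Lemma~\ref{lem:view}(v), labeled by an edge $e=(a,t)$ and by $s$. We let $S_e(V)$ be the set of all $s$ such that $V$ separates a record labeled $(e,s)$.
\end{itemize}
To \emph{raise} $\kappa$ is to increase it by one and erase all records and all nonempty tests. The learner does so only when it has established that $K_L>\kappa$.

\paragraph{Building a Conjecture.}
The states are marked words with distinct rows, found by breadth-first search. The initial state is $(\epsilon,\emptyset)$ if its view is not defective. Otherwise it is $(\epsilon,\{0\})$, which by Lemma~\ref{lem:view}(iii) is a marked word whose view is not defective. In both cases the view is $L$. A state is final if its view contains $\epsilon$.

Consider a state $(u,S)$ with view $V$, an edge $e=(a,t)$ of its frame, and a placement $\sigma$ of $(a,t)$. By Lemma~\ref{lem:view}(v), the \emph{child} $(u(a,\sigma(t)),\sigma(S_e(V)))$ is a marked word.
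\begin{enumerate}
\item If $t-s>\kappa$ for some $s\in S_e(V)$, then $K_L>\kappa$. Raise $\kappa$ and start again.
\item Otherwise, if the view of the child is defective, apply Lemma~\ref{lem:progress} below and start again.
\item Otherwise, add the child as a state unless some state has the same row. Add a transition, with the letter and guard of $e$, to the state with this row. The transition keeps the clocks for $S_e(V)$, where the clock for $t$, if there is one, is reset.
\end{enumerate}
When the search ends, the learner submits the resulting DTA. If it receives a counterexample, it applies Lemma~\ref{lem:progress} and starts again.

\paragraph{Processing Counterexamples.}
The learner \emph{makes progress} if it raises $\kappa$, adds a test that distinguishes two views that had the same row, or adds a record that makes a view defective or enlarges some $S_e(V)$.

\begin{lemma}\label{lem:progress}
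Given a child with a defective view, or a counterexample to the conjecture, the learner can make progress in polynomial time.
\end{lemma}

Since there are at most $M$ views, progress can be made only polynomially often. Appendix~\ref{app:learn} gives the count and shows that a correct conjecture is $\Aa_L$.

\section{One Clock with Binary Constants}\label{sec:one}

In this section we write words with delays, as in~\cite{DGS}: $(t\cdot a)$ is the letter $a$ read after a delay $t$. The language $\{(t\cdot a)(t'\cdot b)\mid t+t'=K\}$ has a $1$-DTA with four states. Its canonical acceptor has more than $2K$ states, because the words $(\frac j2\cdot a)$ for $0\le j\le 2K$ are pairwise inequivalent. To obtain bounds in $\log K$ we need an automaton with wide guards.

\paragraph{Violations and Cuts.}
Let $\delta\oplus v$ be the word $v$ with $\delta$ added to its first delay, and let $\delta\oplus\epsilon=\epsilon$. There are two ways to read a first letter earlier. We call them the \emph{modes} $\mr$ (reset) and $\mf$ (flow):
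\[ \beta^{\mr}_\delta\bigl((t\cdot a)v\bigr)=((t-\delta)\cdot a)\,v,\qquad
\beta^{\mf}_\delta\bigl((t\cdot a)v\bigr)=((t-\delta)\cdot a)\,(\delta\oplus v). \]
These operations commute, and $\beta^\mu_\delta\beta^\mu_{\delta'}=\beta^\mu_{\delta+\delta'}$. Fix a language $W$ and a letter $a$. A \emph{$\mu$-violation in an interval $I$} is a pair $(w,\beta^\mu_\delta w)$ of words that begin with $a$, have first delays in $I$, and are separated by $W$. A positive integer $d$ is a \emph{cut} of $(W,a)$ if $(d-1,d+1)$ contains violations of both modes. By convention $0$ is also a cut. A cut $d$ is \emph{live} if $(d,d+1)$ contains an $\mr$-violation. Informally, a guard must change at a positive cut, and the clock must keep running just after a live cut.

\paragraph{Nodes.}
Let $\Pos$ consist of $\epsilon$ and the words with positive first delay. \emph{Nodes} are triples $(W,o,\mu)$ consisting of a language, an offset $o\in\mathbb{N}$ and a mode. They are generated from the \emph{start node} $(L,0,\mr)$ as follows. For a letter $a$ and a cut $d$ of $(W,a)$, the node $(W,o,\mu)$ has these successors.
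\begin{itemize}
\item The \emph{point successor} is $(\{v\mid(d\cdot a)v\in W\},0,\mr)$. It is omitted if $\mu=\mf$ and $d=0$.
\item The \emph{$\mr$-successor} is $(W',0,\mr)$, where $W'$ is the set of all $v$ such that $((d+\eta)\cdot a)v\in W$ for all sufficiently small $\eta>0$.
\item If $d$ is live, the \emph{$\mf$-successor} is $(W',o+d,\mf)$, where $W'$ is the set of all $v\in\Pos$ such that $((d+\eta)\cdot a)((-\eta)\oplus v)\in W$ for all sufficiently small $\eta>0$.
\end{itemize}
From now on, let $L$ be recognized by a $1$-DTA $\Aa$ with $N$ states and constant $K$. Let $C$ consist of $0$ and the numbers occurring in its guards, and let $\gamma=|C|$.

\begin{lemma}\label{lem:nodes}
There are at most $2N\gamma(\gamma+1)$ nodes, with at most $4N\gamma$ distinct languages. For every node $(W,o,\mu)$ and every letter the following hold.
\begin{enumerate}
\item[(i)] There are at most $\gamma$ cuts, and each cut $d$ satisfies $o+d\le K$.
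\item[(ii)] No interval $(j,j+1)$ with $j\in\mathbb{N}$ contains violations of both modes.
\item[(iii)] Given a sequence of successor steps leading to the node, membership of a rational word in $W$ reduces in polynomial time to one membership query for $L$.
\end{enumerate}
\end{lemma}

\paragraph{The Compact Automaton.}
Let $E$ be a set of words containing $\epsilon$. A cut is \emph{known} if it is $0$ or if the two violations required by the definition can be formed from words of $E$. A known cut is \emph{known to be live} if the required $\mr$-violation can be formed from words of $E$.

We build a $1$-DTA $\Hh(E)$ by breadth-first search from the start node. A newly met node is replaced by an existing state if the two have the same triple $(W\cap E,o,\mu)$. A state is final if $\epsilon\in W$. Let $d<d'$ be consecutive known cuts of $(W,a)$, with $d'=\infty$ after the last one. The state $(W,o,\mu)$ has the following transitions on $a$.
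\begin{itemize}
\item On $x=o+d$, reset the clock and go to the point successor, if there is one.
\item On $o+d<x<o+d'$, if $d$ is known to be live, keep the clock and go to the $\mf$-successor. Otherwise reset the clock and go to the $\mr$-successor.
\end{itemize}
States of mode $\mr$ are entered with $x=0$, and states of mode $\mf$ with $x>o$, so these transitions cover all runs. The \emph{compact automaton} $\Cc_L$ is $\Hh(E)$ for the set $E$ of all words. It depends only on $L$.

\begin{theorem}\label{thm:one}
The $1$-DTA $\Cc_L$ recognizes $L$. It has at most $2N\gamma(\gamma+1)$ states, at most $2\gamma|\Sigma|$ transitions per state, and constant $K_L$. There is a learner that outputs $\Cc_L$ in time polynomial in $N$, $\gamma$, $\log(K+2)$, $|\Sigma|$ and $\ell$. It asks at most $12N\gamma^2|\Sigma|$ equivalence queries, and all its conjectures are $1$-DTAs.
\end{theorem}

The learner starts with $E=\{\epsilon\}$, submits $\Hh(E)$, and enlarges $E$ after each counterexample. The key step is a binary search that slides a violation of one mode backwards using the other mode.

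\begin{lemma}\label{lem:search}
Fix a node and a letter. Given $d\in\mathbb{N}$ and a $\mu$-violation in $(d,t]$, one can find either a $\mu$-violation in $(d,d+1)$, or an integer $j\in(d,t]$ and violations of both modes in $(j-1,j+1)$. For rational data this takes polynomial time.
\end{lemma}

\begin{proof}
Let $(w,\beta^\mu_\delta w)$ be the violation. By bisection we may assume that $\delta\le\frac14$. Let $s$ be the first delay of $w$, let $\nu$ be the other mode, and let $\lambda^*=\max(0,s-d-\frac12)$. For $0\le\lambda\le\lambda^*$ consider the pair
\[ \Pi_\lambda=(\beta^\nu_\lambda w,\ \beta^\mu_\delta\beta^\nu_\lambda w). \]
Its first delays lie in $(d,t]$, and $\Pi_0$ is separated. If $\Pi_{\lambda^*}$ is separated, it is a $\mu$-violation in $(d,d+1)$.

Otherwise bisection gives $\lambda<\lambda'\le\lambda+\frac14$ such that $\Pi_\lambda$ is separated and $\Pi_{\lambda'}$ is not. Then one word of $\Pi_\lambda$ is separated from the corresponding word of $\Pi_{\lambda'}$. Since the operations commute, these two words form a $\nu$-violation. All four first delays lie in a closed interval $J\subseteq(d,t]$ of length at most $\frac12$. By Lemma~\ref{lem:nodes}(ii), $J$ contains an integer $j$, and $J\subseteq(j-1,j+1)$. \qed
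\end{proof}

\begin{lemma}\label{lem:cex}
Suppose that $\Hh(E)$ misclassifies a word $w$. Then adding at most four suitable words to $E$ distinguishes two nodes that had the same triple, makes a new cut known, or makes a cut known to be live. For finite $E$ and rational data, these words can be found in polynomial time, and their size is polynomial in that of $w$ and in $\log(K+2)$.
\end{lemma}

\section{Limits of Polynomial-Time Learning}\label{sec:hard}

One might hope to extend Theorem~\ref{thm:one} to more clocks, or to make Theorem~\ref{thm:learn} polynomial in the size of $\Aa_L$. Both are impossible under the following assumption: there is a pseudorandom family of functions $f\colon\{0,1\}^m\to\{0,1\}$ computed by bounded fan-in circuits of depth $O(\log m)$. Naor and Reingold~\cite{NR} construct such families from the decisional Diffie-Hellman assumption, and also from the hardness of factoring Blum integers.

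\begin{theorem}\label{thm:hard}
Under this assumption, even if arbitrary DTAs are allowed as conjectures:
\begin{enumerate}
\item[(a)] no learner identifies the languages of ordinary two-clock DTAs in time polynomial in $\ell$ and the size of the target automaton, with constants in binary;
\item[(b)] no learner identifies the DTA recognizable languages $L$ in time polynomial in $\ell$, $|\Sigma|$, $n_L$, $k_L$ and $K_L$.
\end{enumerate}
\end{theorem}

In both cases the automaton evaluates a branching program that reads its input many times, and the clocks stop the learner from changing the input between passes. The constructions are in Appendix~\ref{app:hard}.

\section{Conclusion}

Every DTA language has a canonical acceptor with optimal number of clocks and optimal constant, and an ordinary teacher suffices to learn it efficiently. With unary constants, learning is polynomial for every fixed number of clocks. With binary constants, it is polynomial for one clock and, under a cryptographic assumption, not for two.

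As in~\cite{DGS}, exact minimality of the number of states holds only among strict acceptors. Examples there show that state-minimal acceptors need not be strict or unique. For one clock, the compact automaton comes within a polynomial of the unrestricted minimum. We have not optimized the number of membership queries, and doing so would be the natural step before an implementation.

\begin{thebibliography}{99}
\bibitem{AD} Alur, R., Dill, D.L.: A theory of timed automata. Theor. Comput. Sci. 126(2) (1994)
\bibitem{An} An, J., Chen, M., Zhan, B., Zhan, N., Zhang, M.: Learning one-clock timed automata. In: TACAS (2020)
\bibitem{Angluin} Angluin, D.: Learning regular sets from queries and counterexamples. Inf. Comput. 75(2) (1987)
\bibitem{AK} Angluin, D., Kharitonov, M.: When won't membership queries help? J. Comput. Syst. Sci. 50(2) (1995)
\bibitem{Barrington} Barrington, D.A.: Bounded-width polynomial-size branching programs recognize exactly those languages in $\mathsf{NC}^1$. J. Comput. Syst. Sci. 38(1) (1989)
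\bibitem{BLP} Benedikt, M., Ley, C., Puppis, G.: What you must remember when processing data words. In: AMW (2010)
\bibitem{BL} Boja\'nczyk, M., Lasota, S.: A machine-independent characterization of timed languages. In: ICALP (2012)
\bibitem{CHJS} Cassel, S., Howar, F., Jonsson, B., Steffen, B.: Active learning for extended finite state machines. Formal Aspects Comput. 28(2) (2016)
\bibitem{CLP} Clemente, L., Lasota, S., Pi\'orkowski, R.: Determinisability of register and timed automata. Log. Methods Comput. Sci. 18(2) (2022)
\bibitem{DGS} Doveri, K., Ganty, P., Srivathsan, B.: A Myhill-Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104 (2026)
\bibitem{HOW} Haase, C., Ouaknine, J., Worrell, J.: On the relationship between reachability problems in timed and counter automata. In: RP (2012)
\bibitem{NR} Naor, M., Reingold, O.: Number-theoretic constructions of efficient pseudo-random functions. J. ACM 51(2) (2004)
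\bibitem{PW} Pitt, L., Warmuth, M.K.: Prediction-preserving reducibility. J. Comput. Syst. Sci. 41(3) (1990)
\bibitem{RS} Rivest, R.L., Schapire, R.E.: Inference of finite automata using homing sequences. Inf. Comput. 103(2) (1993)
\bibitem{Teng} Teng, Y., Zhang, M., An, J.: Learning deterministic multi-clock timed automata. In: HSCC (2024)
\bibitem{Valiant} Valiant, L.G.: A theory of the learnable. Commun. ACM 27(11) (1984)
\bibitem{Verwer} Verwer, S., de Weerdt, M., Witteveen, C.: The efficiency of identifying timed automata and the power of clocks. Inf. Comput. 209(3) (2011)
\bibitem{Waga} Waga, M.: Active learning of deterministic timed automata with Myhill-Nerode style characterization. In: CAV (2023)
\bibitem{Xu} Xu, R., An, J., Zhan, B.: Active learning of one-clock timed automata using constraint solving. In: ATVA (2022)
\end{thebibliography}

\appendix

\section{Proofs from Section~\ref{sec:clocks}}

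\begin{proof}[of Lemma~\ref{lem:locate}]
For $\lambda\in[0,1]$ the map $\pi_\lambda=(1-\lambda)\,\mathrm{id}+\lambda\pi$ is an automorphism. Put $v_\lambda=\pi_\lambda(v)$. By bisection, find an interval of parameters whose endpoints give words separated by $W$, and over which every timestamp moves by less than $1$. Call $\lambda$ \emph{critical} if some timestamp moved by $\pi$ has its phase in $P$ in $v_\lambda$. The interval contains at most $|v||P|$ critical values.

On a subinterval without critical values, the words $v_\lambda$ are images of each other under automorphisms fixing $P$, by (F1). Hence $W$ separates $v_\lambda$ from $v_{\lambda+\delta}$ for some critical $\lambda$ and all sufficiently small $\delta$ of one sign. Transform $v_\lambda$ into $v_{\lambda+\delta}$ by moving the timestamps of one phase at a time. For small $\delta$ each step is a $P$-nudge, and $W$ separates one of them. Its phase $\varphi$ lies in $P$, since otherwise the step would be performed by an automorphism fixing $P$.

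The nudged timestamps have the form $\pi_\lambda(t)$ with $\pi(t)\ne t$. If $\pi$ fixed $\varphi$, so would $\pi_\lambda$. This would force $t=\pi_\lambda(t)$ and then $\pi(t)=t$, a contradiction. For rational data, the critical values and a suitable $\delta$ have polynomially many bits. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:nec}]
Suppose that there is no such clock. While $v$ is read, each clock value is either a difference of two timestamps of $v$, or a difference $t'-r$ between a timestamp of $v$ and a reset time left by $u$. The nudge preserves the $\equiv$-class of differences of the first kind. It also preserves that of $t'-r$, unless both $t'$ and $r$ have phase $\varphi$. In that case $t'-r\ge t-r\ge K+1$, so the difference stays above $K$. Hence $v$ and $v'$ take the same transitions, although $u^{-1}L$ separates them. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:suf}]
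Suppose that the words are separated. Lemma~\ref{lem:locate}, with $P=P_u$ and $W=u^{-1}L$, gives a witness for some phase $\varphi$. Let $s=\last_u(\varphi)\in\rl(u)$, and let $t'$ be the first timestamp of phase $\varphi$ in the witness. Then $t'-s\in\{0,\dots,K\}$. Moreover, $t'$ lies between $t$ and $\pi(t)$ for a timestamp $t$ of $v$ with $\pi(t)\ne t$. The classes of $\equiv^K$ are intervals, so $t-s$ and $\pi(t)-s$ are both equivalent to $t'-s$. That class is a single point, a contradiction. \qed
\end{proof}

\section{Proofs from Section~\ref{sec:mn}}

\begin{proof}[of Lemma~\ref{lem:step}]
Put $Y=\{s\in\rl(u)\mid t-s\le K\}$.

(i) Let $\varphi$ be memorable at $u(a,t)$. If $\varphi$ is the phase of $t$, it contributes $t$. Otherwise, prefixing $(a,t)$ to a witness gives a witness at $u$. So $\varphi$ contributes $\last_u(\varphi)\in\rl(u)$, and this element lies within $K$ of $t$.

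(ii) Let $t''=\sigma^{-1}(t')$. Then $t''-s\equiv^Kt-s$ for all $s\in\rl(u)$. By (F1), some $\pi$ fixes $Y$ and maps $t$ to $t''$. Let $v$ be a word from $t$. Lemma~\ref{lem:suf} applies to $(a,t)v$ and $\pi$: differences to elements of $Y$ keep their class, and differences to the other elements of $\rl(u)$ exceed $K$ in both words. So $\pi$ maps the residual of $u(a,t)$ onto that of $u(a,t'')$, and $\sigma\pi$ maps it onto that of $u'(a,t')$.

By (F4), $\sigma\pi$ matches the memorable phases. By (i), $\rl(u(a,t))$ consists of the largest element of $Y\cup\{t\}$ in each memorable phase. The same holds for $u'(a,t')$ and $\sigma(Y)\cup\{t'\}$. So $\sigma\pi$ also matches the syntactic clocks. \qed
\end{proof}

\section{Proofs from Section~\ref{sec:learn}}\label{app:learn}

\begin{proof}[of Lemma~\ref{lem:view}]
(i) The conditions $\sigma(S_F)=S$ and $\sigma(0)=\now(u)$ determine $\sigma$ on the phases of $S_F\cup\{0\}$. Within each arc between them, stretch a short interval ending at the pocket over all hidden phases of the corresponding arc of $u$. This gives a placement.

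Let $\sigma$ and $\sigma'$ be two placements of $v$. Corresponding timestamps of $\sigma(v)$ and $\sigma'(v)$ compare in the same way with every element of $T(u)+\mathbb{Z}$. By (F1) and invariance, the answers agree. Finally, if $\pi$ fixes $P_F$, then $\sigma\pi^{-1}$ is a placement of $\pi(v)$.

(ii) Let $u\approx^L\bar u$ via $\pi$, and let $\bar S=\pi(S)$. Let $\sigma$ and $\bar\sigma$ be placements of $v$ for $(u,S)$ and $(\bar u,\bar S)$. The maps $\pi\sigma$ and $\bar\sigma$ agree on $S_F\cup\{0\}$. A hidden element of $\rl(\bar u)$ has its preimages under both maps just before the same real of pocket phase. Hence $\pi\sigma(v)$ and $\bar\sigma(v)$ compare in the same way with $\rl(\bar u)+\mathbb{Z}$. By (F1) and Lemma~\ref{lem:suf}, $\bar u^{-1}L$ contains both or neither. It contains $\pi\sigma(v)$ exactly when $u^{-1}L$ contains $\sigma(v)$.

(iii) Let $\sigma$ be a placement of both words. Then $u^{-1}L$ separates $\sigma(v)$ from its image under $\sigma\pi\sigma^{-1}$, and this automorphism fixes $S$. Apply Lemma~\ref{lem:suf}.

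(iv) Take a placement $\sigma$ of both words. The arc of the nudge contains no pocket. It therefore contains no preimage of a hidden timestamp either. So the image of the nudge is a witness at $u$, with span $\sigma(t)-\sigma(s)=t-s$.

For (v) and (vi), note that $\sigma$ can be altered just before the pockets, without changing $\sigma(t)$, so that the preimages of hidden timestamps come arbitrarily close to the pockets. It then becomes a placement of any finitely many further words.

(v) Make $\sigma$ a placement of both words. As in (iv), $(\sigma(v),\sigma(v'))$ is a witness at $u'$. The timestamp $\sigma(s)$ is the last one of its phase in $T(u')$, because $s=t$, or else $\sigma(s)\in\rl(u)$ has a different phase from $\sigma(t)$.

(vi) Choose $\rho$ with $\rho(S_{F'})=S'$ and $\rho(0)=t$ as in (i), so that every real whose phase is in $P_F$ but is not a phase of $S'\cup\{t\}$ has its $\rho$-preimage just before a pocket of $F'$. This includes all reals whose phase is a pocket of $F$. Now make $\sigma$ a placement of the words $(a,t)\rho(v)$. Bring the preimages of the hidden timestamps of $u$ so close to the pockets of $F$ that their preimages under $\sigma\rho$ also lie just before pockets of $F'$. Then $\sigma\rho$ is a placement for $(u',\sigma(S'))$. Both sides of the equivalence say that $u'\,\sigma\rho(v)\in L$. \qed
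\end{proof}

\begin{proof}[of Lemma~\ref{lem:progress}]
We first describe a common subroutine.

\smallskip\noindent\emph{Repair.}
Let $V$ be the view of a state, with frame $F$, and let $e=(a,t)$ be an edge of $F$. Suppose that $V$ separates $(a,t)v$ and $(a,t)\pi(v)$, where $v$ and $\pi(v)$ are words from $t$ and $\pi$ fixes $S_e(V)$. Apply Lemma~\ref{lem:locate} to $W=\{v\mid(a,t)v\in V\}$, with $P$ consisting of $P_F$ and the phase of $t$. We obtain a nudge at a phase $\varphi$ that is not a phase of $S_e(V)$. Prefix $(a,t)$ to both of its words.

If $\varphi$ is a phase of $S_F\cup\{t\}$, the pair is a clock record that enlarges $S_e(V)$. Otherwise its two words are related by an automorphism fixing $S_F$ and $t$. The pair is then a defect record that makes $V$ defective. Views of states are not defective, so both cases are progress.

\smallskip\noindent\emph{A defective child.}
Suppose that the child along $e$ separates a defect record $(v,\pi(v))$. Take $\rho$ from Lemma~\ref{lem:view}(vi) for these two words. Then $V$ separates $(a,t)\rho(v)$ and $(a,t)\rho\pi(v)$, and $\rho\pi\rho^{-1}$ fixes $S_e(V)$. Call Repair.

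\smallskip\noindent\emph{A counterexample.}
Let $w$ be a counterexample to the conjecture $\Hh$. We maintain a state $p$, with view $V$ and frame $F$, and a word $v$ from $0$, subject to two conditions:
\begin{itemize}
\item $v\in V$ if and only if $w\in L$;
\item $\Hh$, started in $p$ at time $0$ with reset times $S_F$, accepts $v$ if and only if it accepts $w$.
\end{itemize}
They hold for the initial state and $v=w$. They cannot hold for $v=\epsilon$, since $w$ is a counterexample. So it suffices to show that we can either make progress or shorten $v$.

Let $v$ begin with $(a,t_0)$, and let $e=(a,t)$ be the edge whose guard $t_0$ satisfies. Put $Y=\{s\in S_F\mid t-s\le\kappa\}$. Choose $\pi$ fixing $Y$ with $\pi(t_0)=t$, and write $\pi(v)=(a,t)v'$. Since $S_e(V)\subseteq Y\cup\{t\}$, the conjecture treats $v$ and $\pi(v)$ alike.

Suppose that $V$ separates these two words. Lemma~\ref{lem:locate} gives a $P_F$-nudge at a phase that is not a phase of $Y$. If it is the phase of some $s\in S_F\setminus Y$, then all timestamps of the nudge are at least $\min(t_0,t)>s+\kappa$. By Lemma~\ref{lem:view}(iv), $K_L>\kappa$, and we raise $\kappa$. Otherwise the nudge is a defect record that makes $V$ defective.

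So assume that $V$ does not separate them. Let $V'$ be the view of the child along $e$, with frame $F'$, and let $p'$ be the target of the transition. Choose $\theta$ with $\theta(S_{F'})=S_e(V)$ and $\theta(0)=t$, and put $v''=\theta^{-1}(v')$. By Lemma~\ref{lem:view}(vi),
\[ v''\in V'\iff(a,t)\rho\theta^{-1}(v')\in V, \]
where $\rho\theta^{-1}$ fixes $S_e(V)\cup\{t\}$. If $V$ separates $(a,t)\rho\theta^{-1}(v')$ from $(a,t)v'$, call Repair. Otherwise $v''\in V'$ if and only if $w\in L$. If $V'$ and the view of $p'$ disagree on $v''$, add $v''$ as a test, which is progress. If they agree, both conditions hold for $p'$ and the shorter word $v''$.

After each step we apply an automorphism fixing the frame phases and pockets, so as to space the other phases of the current word equally within their arcs. This preserves both conditions and keeps denominators small. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:learn}]
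Write $k=k_L$. Always $\kappa\le K_L$, and a frame has at most $k$ clocks and at most $|\Sigma|(2k(\kappa+1)+1)$ edges. Fix a value of $\kappa$. Rows are split at most $M$ times, and at most $M$ views become defective. Each set $S_e(V)$ grows at most $k+1$ times. Every restart is preceded by progress. Summing over $\kappa$, the number of restarts is $O(M(k+1)^2(K_L+1)^2|\Sigma|)$.

Each search creates at most $M$ states, so their words have fewer than $M$ letters. A new test or record is either no longer than a counterexample, or one letter longer than an earlier record. We normalize the words of states, tests and records by spacing their phases equally within the relevant arcs, as above. In each step the integer parts of timestamps grow by $O(\kappa+1)$ at most. So all objects have polynomial size, and the running time is polynomial.

Let $\Hh$ be the final conjecture, which recognizes $L$. By induction, all words leading to a state of $\Hh$ do so with reset times and current time in the orbit of its frame. Hence $\Hh$ is a strict acceptor. For a state $(u,S)$, the word $u$ leads to that state with reset times $S\subseteq\rl(u)$. By Lemma~\ref{lem:nec}, $S=\rl(u)$. By Lemma~\ref{lem:view}(ii), distinct states therefore have inequivalent words.

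By Theorem~\ref{thm:mn}(b), the states of $\Hh$ are thus exactly the classes of $\approx^L$, and $\kappa=K_L$. Any word $u'$ leading to $(u,S)$ has $|\rl(u')|=|S|$. By Lemma~\ref{lem:nec} and strictness, its reset times are exactly $\rl(u')$. So $\Hh$ is isomorphic to $\Aa_L$. \qed
\end{proof}

\section{Proofs from Section~\ref{sec:one}}

\begin{proof}[of Lemma~\ref{lem:nodes}]
Let $\Ll(q,c)$ be the set of words that $\Aa$ accepts from state $q$ with clock value $c$. Let $\Ll(q,c^+)$ be the set of words that lie in $\Ll(q,c+\eta)$ for all sufficiently small $\eta>0$. We show by induction that every node $(W,o,\mu)$ has the following property.
\begin{itemize}
\item[$(\dagger)$] There are $q$ and $c\in C$ with $c-o\in C$ such that $W$ is $\Ll(q,c)$ or $\Ll(q,c^+)$, intersected with $\Pos$ if $\mu=\mf$.
\end{itemize}
This holds for the start node. Assume it for $(W,o,\mu)$, and let $I\subseteq(0,\infty)$ be an open interval such that $c+I$ avoids $C$. All words $(t\cdot a)v$ with $t\in I$ begin with the same transition of $\Aa$, say to $q'$.
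\begin{itemize}
\item If this transition resets the clock, then $(t\cdot a)v\in W$ if and only if $v\in\Ll(q',0)$. So $I$ contains no $\mr$-violation.
\item If it does not, then $(t\cdot a)v\in W$ if and only if $t\oplus v$ lies in $\Ll(q',c)$ or $\Ll(q',c^+)$, according to the form of $W$. So $I$ contains no $\mf$-violation.
\end{itemize}
This proves (ii). It also shows that $c+d\in C$ for every cut $d$, which gives (i) because $o\le c$.

Now take $I=(d,d+1)$ for a cut $d$. The $\mr$-successor has language $\Ll(q',0)$ in the first case and $\Ll(q',(c+d)^+)$ in the second. If $d$ is live, we are in the second case. The $\mf$-successor then has language $\Ll(q',c+d)$ or $\Ll(q',(c+d)^+)$, intersected with $\Pos$, and $(c+d)-(o+d)\in C$. The point successor has language $\Ll(q'',0)$, $\Ll(q'',c+d)$ or $\Ll(q'',(c+d)^+)$ for some $q''$. So $(\dagger)$ is preserved. It allows at most $2N\gamma$ nodes of mode $\mr$, at most $2N\gamma^2$ nodes of mode $\mf$, and at most $4N\gamma$ languages.

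For (iii), note that by $(\dagger)$ membership in $W$ depends only on the letters of a word and on the $\equiv$-classes of its sums of consecutive delays. Suppose that all delays of $v$ are multiples of $1/D$. For the words that define the $\mr$- and $\mf$-successors, these classes are the same for all $\eta\in(0,1/D)$. So we may take $\eta=1/(2D)$. Undoing one successor step thus adds one letter and at most doubles the denominator. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:cex}]
After $i$ letters of $w$, let $\Hh(E)$ be in state $(W_i,o_i,\mu_i)$ with clock value $x_i$, and let $w_i$ be the rest of $w$. Let $\alpha_i$ be the truth value of $(x_i-o_i)\oplus w_i\in W_i$. Then $\alpha_0$ says whether $w\in L$, and $\alpha_{|w|}$ says whether $\Hh(E)$ accepts $w$. So $\alpha_i\ne\alpha_{i+1}$ for some $i$.

Write $(x_i-o_i)\oplus w_i=(t\cdot a)v$, so that this letter is read with clock value $o_i+t$. Let $(W',o_{i+1},\mu)$ be the successor from which the transition was built, before its replacement by the state $(W_{i+1},o_{i+1},\mu)$. Put $v'=(x_{i+1}-o_{i+1})\oplus v$. If $W'$ and $W_{i+1}$ disagree on $v'$, add $v'$ to $E$. This distinguishes the two nodes.

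Otherwise the statements $v'\in W'$ and $(t\cdot a)v\in W_i$ have different truth values. So the successor is not a point successor, and $d<t<d'$ for consecutive known cuts $d$ and $d'$. We have $v'=v$ if $\mu=\mr$, and $v'=(t-d)\oplus v$ if $\mu=\mf$. In both cases, for small $\eta>0$,
\[ v'\in W'\iff\beta^\mu_{t-d-\eta}\bigl((t\cdot a)v\bigr)\in W_i. \]
As in Lemma~\ref{lem:nodes}(iii), $\eta$ can be half the reciprocal of a common denominator of the delays of $(t\cdot a)v$. We thus have a $\mu$-violation of $(W_i,a)$ in $(d,t]$.

Apply Lemma~\ref{lem:search} and add the resulting words to $E$. If it returns an integer $j$, then $d<j<d'$, so a new cut becomes known. Otherwise it returns a $\mu$-violation in $(d,d+1)$. If $\mu=\mr$, then $d$ becomes known to be live, which it was not before. The case $\mu=\mf$ cannot occur, since then $d$ is live and Lemma~\ref{lem:nodes}(ii) applies. \qed
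\end{proof}

\begin{proof}[of Theorem~\ref{thm:one}]
When $E$ contains all words, none of the outcomes of Lemma~\ref{lem:cex} is possible. So $\Cc_L$ recognizes $L$. The bounds on its size follow from Lemma~\ref{lem:nodes}. Its constant is at most that of any $1$-DTA for $L$, so it equals $K_L$ by Theorem~\ref{thm:mn}(b).

In a run of the learner, the first outcome of Lemma~\ref{lem:cex} occurs fewer than $2N\gamma(\gamma+1)\le4N\gamma^2$ times. Each of the other two occurs at most $4N\gamma\cdot\gamma|\Sigma|$ times. This bounds the number of equivalence queries and the size of $E$. By Lemma~\ref{lem:nodes}(iii), each $\Hh(E)$ is built in polynomial time.

It remains to show that a correct conjecture $\Hh=\Hh(E)$ equals $\Cc_L$. For a state $p=(W,o,\mu)$, let $W_p$ be the language that $\Hh$ accepts from $p$ with clock value $o$, intersected with $\Pos$ if $\mu=\mf$. Consider a transition from $p$ to $p'$. By the form of its guard and reset, $W_{p'}$ is obtained from $W_p$ by the formula defining the successor from which the transition was built. The start node has $W_p=L$, and every other state was created as an exact successor of an earlier one. By induction, $W_p=W$ for all states. Consequently every transition leads to the exact successor.

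Let $d<d'$ be consecutive known cuts of $(W,a)$. Since $W=W_p$ and $\Hh$ uses a single transition on the corresponding guard, the interval $(d,d')$ contains violations of at most one mode. So it contains no cut. If the transition resets the clock, the interval contains no $\mr$-violation, so $d$ is not live. Thus all cuts are known, all live cuts are known to be live, and $\Hh=\Cc_L$. \qed
\end{proof}

\section{Proofs from Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[of Theorem~\ref{thm:hard}]
Barrington~\cite{Barrington} showed that a fan-in two circuit of depth $h$ can be simulated by a branching program of width $5$ and length at most $4^h$, each step of which reads one input bit. After inserting idle steps, every $f$ in the pseudorandom family is therefore computed by a width-$5$ program that reads $z_1,\dots,z_m$ in this order $r$ times, where $r$ is a fixed polynomial in $m$. The automata below run this program in their states. All behavior not described leads to a clockless rejecting sink, or to an ordinary sink in case (a).

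\smallskip\noindent\emph{The target for (a).}
Let $Z=2^{m(r+1)}$. The \emph{counter} $c$ is the value of clock $x$ at the moment when clock $y$ is reset. Initially $c=0$. A \emph{step} reads two letters. The first has guard $x=Z$ and resets $x$. At that moment $y=Z-c$, so the guard can also test whether $c\ge2^j$. The second has guard $y=Z+e$ and resets $y$. This changes $c$ to $c+e$.

For $i=1,\dots,m$, step $i$ offers the choices $e=0$ and $e=2^{m(r+1)-i}$, and the choice defines $z_i$. Then there is one step for each $j$ from $m(r+1)-1$ down to $m$. It tests whether $c\ge2^j$ and passes the outcome to the program. It uses $e=2^{j-m}-2^j$ if the outcome is positive, and $e=0$ otherwise.

Before the step for $j$, the binary digits of $c$ at positions $j,\dots,j-m+1$ form a cyclic rotation of $z$, and all other digits are $0$. So the tests read $z$ exactly $r$ times. For each $z$, exactly one word $\enc(z)$ performs all the steps, and this word does not depend on $f$. We call it \emph{honest for $z$}. The automaton accepts $\{\enc(z)\mid f(z)=1\}$ and has polynomial size in binary.

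\smallskip\noindent\emph{The target for (b).}
Let $\Sigma=\{0,1\}$ and fix a string $\xi\in\{0,1\}^m$. The word begins with a \emph{loading phase}, whose timestamps increase strictly within $(0,1)$. Two auxiliary clocks enforce this and are then discarded. For $i=1,\dots,m$, the automaton reads a letter $z_i$, followed by one \emph{slot} $(i,j,b)$ for each $j\in\{1,\dots,r\}$ and $b\in\{0,1\}$. A slot consists of $m$ pairs of letters, and a fresh clock is reset at one letter of each pair. If $b=z_i$, this is the first letter of the pair. If $b\ne z_i$, the corresponding bit of $\xi$ selects the letter. After these slots the state forgets $z_i$.

Then come $r$ passes. In pass $j$, for $i=1,\dots,m$, the automaton reads $m$ copies of a letter $b$ of the word's choice. They must arrive at the moments when the $m$ clocks of slot $(i,j,b)$ equal $j$. Each clock is discarded when it is tested, and those of slot $(i,j,1-b)$ are discarded at the first of these letters. The bit $b$ is passed to the program.

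The clocks of the slots are reset in a fixed order within $(0,1)$. In the passes, every letter shares its phase with exactly one of the remaining clocks, which is then discarded. So the state determines the region, and the automaton is a strict acceptor. It has polynomially many states and clocks, and constant $r$. By Theorem~\ref{thm:mn}(b), $n_L$, $k_L$ and $K_L$ are polynomial in $m$.

Call a word \emph{honest for $z$} if it loads $z$, always chooses $b=z_i$, and hits the first letter of each pair of the chosen slots. Such a word is accepted exactly when $f(z)=1$. Any other accepted word uses a slot with $b\ne z_i$, and its timestamps then determine $\xi$. So a word that is not honest is accepted for at most one $\xi$. Let $\enc(z)$ be the honest word for $z$ whose loading timestamps are equally spaced and whose slots use only the letter $0$.

\smallskip\noindent\emph{The distinguisher.}
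In both cases, honesty can be checked and $\enc$ can be computed in polynomial time. Suppose that a polynomial-time learner exists. We may assume that it submits its output as a last conjecture. Let $T$ be a polynomial in $m$ bounding its running time on the above targets when all counterexamples have the form $\enc(z)$. Given an oracle $g\colon\{0,1\}^m\to\{0,1\}$, simulate the learner for $T$ steps as follows.
\begin{itemize}
\item Answer a membership query by $g(z)$ if the word is honest for $z$, and negatively if it is not honest.
\item On a conjecture, draw $m$ uniform strings $z$. If the verdict of the conjecture on one of the words $\enc(z)$ differs from $g(z)$, return that word. Otherwise stop and output ``pseudorandom''.
\end{itemize}
If the simulation ends in any other way, output ``random''.

Let $g=f$ belong to the family. In case (a) all answers given are correct for the target. In case (b) they are correct for all but at most $T$ strings $\xi$, hence for some $\xi$ once $2^m>T$. So the simulation is a legitimate run of the learner. Within $T$ steps it reaches a conjecture that passes the test, since a correct conjecture passes. The output is always ``pseudorandom''.

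Let $g$ be uniformly random. Except with probability $\mathrm{poly}(m)/2^m$, the sampled strings are distinct and have not been queried before. Each conjecture then passes with probability $2^{-m}$. So the output is ``pseudorandom'' only with negligible probability. This contradicts the pseudorandomness of the family. \qed
\end{proof}

\end{document}
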